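\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[2D EMHD with partial resistivity and small current]{Global well-posedness of 2D electron MHD with partial resistivity and small current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two dimensional electron magnetohydrodynamics (MHD) around a uniform magnetic field. Resistivity is required in only one of the two equations, and it can be either one. We prove global well-posedness and asymptotic stability for $H^1$ perturbations, provided that the current is small in the scaling critical space $L^2$ and the strength of the in-plane field is bounded from above and below. We also find sharp decay rates, with no further smallness condition. This extends a theorem of Dai and proves the conjecture stated with it.

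\bigskip

CLASSIFICATION CODE: 35Q35, 35B35, 35B40, 76E25, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

When the ions of a plasma are regarded as motionless, the magnetic field obeys the electron magnetohydrodynamics (MHD) equation
\begin{equation}\label{emhd}
B_t+\nabla\times((\nabla\times B)\times B)=\mu\Delta B,\qquad \nabla\cdot B=0 .
\end{equation}
A field depending only on $(x,y)\in\R^2$ and $t$ has the form $B=(a_y,-a_x,b)$. Write $\{f,g\}=f_xg_y-f_yg_x$. Giving $a$ and $b$ separate resistivities $\mu_1,\mu_2\geq0$, as in \cite{Dai}, leads to
\begin{equation}\label{ab}
\begin{split}
a_t+\{b,a\}&=\mu_1\Delta a,\\
b_t-\{\Delta a,a\}&=\mu_2\Delta b .
\end{split}
\end{equation}
This quasi-linear system is invariant under $B\mapsto B(\lambda x,\lambda y,\lambda^2t)$. The $L^2$ norm of the current $\nabla\times B$ and the $L^\infty$ norm of $B$ are critical for this scaling.

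With full resistivity, global solutions for small data were constructed by Danchin and Tan \cite{DT} and by Bae and Kang \cite{BK}. Bae, Kang and Shin \cite{BKS} need only one component of the current to be small. With no resistivity, Jeong and Oh proved ill-posedness near degenerate steady states \cite{JO1}, and local well-posedness in 3D around a nonzero uniform field \cite{JO2}. Between these two situations, local well-posedness is due to Dai and Babaei \cite{DB} when exactly one of $\mu_1,\mu_2$ is positive and $(a_0,b_0)\in H^{s+1}\times H^s$ with $s>2$, and to Peng \cite{Peng} for fractional dissipation shared by the two equations.

We are interested in the steady state $(a^*,b^*)=(y,0)$, that is, $B^*=(1,0,0)$. Set
\[
\psi=a-y,\qquad U=(\nabla\psi,b),
\]
so that $\|\nabla U\|_{L^2}=\|\nabla\times B\|_{L^2}$. In these unknowns (\ref{ab}) reads
\begin{equation}\label{pert}
\begin{split}
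\psi_t+b_x+\{b,\psi\}&=\mu_1\Delta\psi,\\
b_t-\Delta\psi_x-\{\Delta\psi,\psi\}&=\mu_2\Delta b .
\end{split}
\end{equation}
Let $U_t=LU$ be the linear part of (\ref{pert}). On the vector $(|\xi|\widehat\psi,\widehat b)$ the operator $L$ acts as the matrix
\begin{equation}\label{symbol}
\mathcal L(\xi)=-\begin{pmatrix}\mu_1|\xi|^2& i\xi_1|\xi|\\ i\xi_1|\xi|&\mu_2|\xi|^2\end{pmatrix}.
\end{equation}
If exactly one resistivity vanishes, $\mathcal L$ has an eigenvalue comparable to $-\xi_1^2$ in the region $|\xi_1|\ll|\xi|$. One can therefore count on dissipation only in the direction of the field.

The closest earlier result is that of Dai \cite[Theorem 1.1]{Dai}. It concerns $\mu_1=0$, $\mu_2=1$ and $s$ slightly below $\frac12$, and assumes
\begin{equation}\label{dai}
\|U_0\|_{H^6}+\||D_x|^{-s}|D|^{-s}U_0\|_{L^2}+\||D_x|^{-s}|D|^{6}U_0\|_{L^2}\leq\varepsilon\ll1 .
\end{equation}
The conclusion is a global $H^6$ solution with $\|\partial_x^kU\|_{L^2}\lesssim\varepsilon(1+t)^{-(s+k)/2}$ for $k\leq2$. The analogous statement for $\mu_1>0$, $\mu_2=0$ is conjectured in \cite[Remark 1.2]{Dai}. We know of no later global result for (\ref{pert}) with a vanishing resistivity. For the viscous non-resistive MHD system, stability of a uniform field was shown in \cite{LXZ,RWXZ}, and Ding, Pan and Zhu have since reduced the assumption to smallness in $H^2$; see the account in \cite{WYZZ}.

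Our purpose is to treat all pairs $(\mu_1,\mu_2)\neq(0,0)$ together, and to do so at the critical regularity.

\subsection{Main results}

Let
\[
Xf=\{f,a\}=(a_yf)_x-(a_xf)_y
\]
be the derivative along the lines of the in-plane field. The last expression defines $Xf$ for every $f\in L^2$. We call a distributional solution on $[0,T]$ \emph{strong} if $U\in C([0,T];H^1)$, both $|\nabla a|$ and $|\nabla a|^{-1}$ are essentially bounded, and
\[
X\nabla U,\quad \nabla X\nabla a,\quad \sqrt{\mu_1}\,\nabla^3a,\quad \sqrt{\mu_2}\,\nabla^2b\ \in L^2((0,T)\times\R^2).
\]
Low horizontal frequencies are measured by
\[
[f]_s=\sup_{\lambda>0}\lambda^{-s}\|\mathbf 1_{|\xi_1|\leq\lambda}\widehat f\|_{L^2}.
\]
Thus $[f]_s\leq\||D_x|^{-s}f\|_{L^2}$ and $[f]_{1/2}\lesssim\|f\|_{L^2_yL^1_x}$.

\begin{Theorem}\label{thm}
For every $M\geq1$ there are constants $\varepsilon>0$ and $C>0$ with the following property. Let $\mu_1,\mu_2\geq0$ with $M^{-1}\leq\mu_1+\mu_2\leq M$. Let $U_0=(\nabla\psi_0,b_0)\in H^1(\R^2)$ and $a_0=y+\psi_0$ satisfy
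\begin{equation}\label{data}
M^{-1}\leq|\nabla a_0|\leq M\ \ \text{a.e.},\qquad \|\nabla U_0\|_{L^2}\leq\varepsilon .
\end{equation}
Then (\ref{pert}) has a unique global strong solution, and the following hold.

\smallskip
\noindent(i) For all $t\geq0$,
\[
(4M)^{-1}\leq|\nabla a(t)|\leq4M,\qquad \|\nabla U(t)\|_{L^2}\leq C\|\nabla U_0\|_{L^2},
\]
and $\|U(t)\|_{H^1}\to0$ as $t\to\infty$. On the set of data satisfying (\ref{data}), the solution map is continuous from $H^1$ to $C_b([0,\infty);H^1)$, and
\begin{equation}\label{lip}
\sup_{t\geq0}\|U(t)-\widetilde U(t)\|_{L^2}\leq C\|U_0-\widetilde U_0\|_{L^2}.
\end{equation}

\noindent(ii) If $U_0\in H^m$ for an integer $m\geq2$, then $U\in C_b([0,\infty);H^m)$ and
\[
\|\nabla^mU(t)\|_{L^2}\leq C(M,m)\|\nabla^mU_0\|_{L^2},\qquad t\geq0 .
\]

\noindent(iii) If moreover $K=\|U_0\|_{H^m}+[U_0]_s$ is finite for some $0<s\leq\frac12$, then
\begin{align}
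\|\partial_x^kU(t)\|_{L^2}&\leq C_KK(1+t)^{-\frac{s+k}2},\qquad k=0,1,\dots,m,\label{decay}\\
\|U(t)-e^{tL}U_0\|_{L^2}&\leq C_KK^2(1+t)^{-\frac s2},\label{error}
\end{align}
where $C_K$ depends only on $M,m,s$ and on an upper bound for $K$.
\end{Theorem}

We add some comments on the statement.

\begin{Remark}\label{rem}
(1) Condition (\ref{dai}) implies (\ref{data}) with $M=2$, and gives $K\lesssim\varepsilon$ with $m=6$. So Theorem \ref{thm} contains the theorem of \cite{Dai}, and its case $\mu_2=0$ is the conjecture made there. Global existence now needs one derivative instead of six, and no norm of negative order. The decay estimate includes the endpoint $s=\frac12$ and all $k\leq m$.

(2) Only $\|\nabla U_0\|_{L^2}$ has to be small. The perturbation need not be small in $L^2$, in $H^m$, or even in $L^\infty$. For example, in polar coordinates take $a_0=r\sin(\vartheta+\Theta(\ell^{-1}\log r))$ and $b_0=0$, where $\Theta$ is smooth, equals $\pi$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then $\psi_0\in C_c^\infty$, $|\nabla a_0|=1+O(\ell^{-1})$ and $\|\nabla^2a_0\|_{L^2}=O(\ell^{-1/2})$. The theorem applies for large $\ell$, although $B_0=-B^*$ on the unit disc.

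(3) When $\mu_1\mu_2=0$, every rate in (\ref{decay}) is attained; see Section \ref{sec-app}. The constants stay bounded as one resistivity tends to zero. The theorem does not cover $\mu_1=\mu_2=0$, nor data whose in-plane field has zeros.
\end{Remark}

The proof rests on one $L^2$ estimate for the linearization around a solution whose in-plane field has no zeros. We use the energy with a cross term from \cite{Dai}, but with $X$ in place of $\partial_x$. Following the field lines is also the idea behind the Lagrangian approach of \cite{LXZ}. Here no change of variables is made, and the errors are controlled by an inequality of Ladyzhenskaya type adapted to $X$. Applied to $\nabla U$, the estimate bounds the critical norm. Applied to a difference of solutions, it gives uniqueness. Since $H^1\not\subset L^\infty$, we still have to prevent the field from vanishing, and for this we apply the estimate to $U_t$.

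Section \ref{sec-pre} fixes the notation and states the product estimates. The theorem is proved in Section \ref{sec-proof}, and the product estimates in Section \ref{sec-aux}. Section \ref{sec-app} contains the local existence argument and the examples showing that the rates are sharp.

\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

From now on $\|\cdot\|$ is the norm of $L^2(\R^2)$, integrals without limits are over $\R^2$, and a repeated index $i$ is summed over $1,2$. A solution is \emph{smooth} if $U$ is $C^\infty$ in time with values in every $H^m$. We work under the condition
\begin{equation}\label{H}
\Lambda^{-1}\leq\mu_1+\mu_2\leq\Lambda,\qquad \Lambda^{-1}\leq|\nabla a|\leq\Lambda,\qquad \|\nabla U\|\leq\Lambda
\end{equation}
for some $\Lambda\geq1$. The constants $c,C$ and those implicit in $\lesssim$ depend only on $\Lambda$ and on the number of derivatives involved.

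Let $\M_rf(z)$ be the mean of $f$ over the disc $B_r(z)$. The Cauchy--Schwarz and Poincar\'e inequalities give
\begin{equation}\label{mean}
\|\M_rf\|_{L^\infty}\lesssim r^{-1}\|f\|,\qquad
\frac1{r^2}\int_{B_r(z)}|f-\M_rf(z)|\lesssim\|\nabla f\|_{L^2(B_r(z))}.
\end{equation}
Let $S_j$ be the Fourier cutoff to $|\xi|\leq2^j$. Then
\begin{equation}\label{mean2}
\big\||\M_rf|-\M_r|f|\big\|_{L^\infty}+\|S_jf-\M_{2^{-j}}f\|_{L^\infty}\lesssim\|\nabla f\| .
\end{equation}
The first bound follows from (\ref{mean}); this way of keeping averages away from zero is due to Schoen and Uhlenbeck \cite{SU}. For the second, rescale to $j=0$ and note that the symbol of $S_0-\M_1$, divided by $|\xi|$, is in $L^2$.

\subsection{Product estimates along the field lines}

In this subsection time is frozen, and $U\in H^1$ satisfies (\ref{H}). For $a=y$ the next lemma is the usual anisotropic Ladyzhenskaya inequality.

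\begin{Lemma}\label{le-lady}
If $f,Xf\in L^2$ and $g\in H^1$, then
\[
\|fg\|^2\lesssim\|f\|\,\|Xf\|\,\|g\|\,\|\nabla g\| .
\]
\end{Lemma}

The letter $V$ always stands for a vector $V=(\nabla\alpha,\beta)\in L^2$. Define
\[
P(V)=\mu_1\|\nabla^2\alpha\|^2+\mu_2\|\nabla\beta\|^2,\qquad
D(V)=P(V)+\|XV\|^2+\|\nabla X\alpha\|^2,
\]
where a term with coefficient zero is omitted. We also put
\[
\kappa^2=D(\partial_1U)+D(\partial_2U),\qquad d(V)=D(V)^{\frac12}+\kappa\|V\|,\qquad w(V)=\|V\|^{\frac12}d(V)^{\frac12}.
\]
A strong solution has $\kappa\in L^2(0,T)$. We write $d(\nabla V)=d(\partial_1V)+d(\partial_2V)$, and similarly for $w$. Directly from the definitions,
\begin{equation}\label{triv}
d(\nabla U)\lesssim\kappa,\qquad w(\nabla U)\lesssim\kappa^{\frac12},\qquad \kappa^{\frac12}w(V)\leq d(V).
\end{equation}
For the trivial solution we have $X=\partial_x$ and $\kappa=0$. The corresponding quantities carry the superscript $\flat$; in particular $d^\flat(V)^2\sim P(V)+\|V_x\|^2$.

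The nonlinear terms will be written through the form
\[
\T(f,g,\phi)=\int f\{g,\phi\}.
\]
If $\nabla\phi\in L^\infty$ and $f,g\in H^1$, then $\T(f,g,\phi)=-\T(g,f,\phi)$. We take this identity as the definition of the left side when $f\in H^1$ and $g$ is only in $L^2$.

\begin{Lemma}\label{le-prod}
Let $\kappa<\infty$. For $l=1,2,3$ let $V_l=(\nabla\alpha_l,\beta_l)$ have $d_l=d(V_l)<\infty$. Put $w_l=w(V_l)$ and
\[
\Pi(V_1,V_2,V_3)=d_1w_2w_3+w_1d_2w_3+w_1w_2d_3 .
\]
Then
\begin{equation}\label{bil}
\|\beta_1\nabla\alpha_2\|+\|(X\alpha_1)V_2\|+\|\{\alpha_1,\alpha_2\}\|\lesssim w_1w_2 .
\end{equation}
If $\nabla\alpha_3\in L^\infty$, then for $j=1,2$,
\begin{equation}\label{tril}
|\T(\partial_j\alpha_1,\beta_2,\alpha_3)|+|\T(\partial_j\alpha_1,X\alpha_2,\alpha_3)|\lesssim\Pi(V_1,V_2,V_3).
\end{equation}
The second term obeys this bound also if $\nabla\alpha_1$, instead of $\nabla\alpha_3$, is in $L^\infty$.
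\end{Lemma}

The $L^\infty$ assumptions serve only to make the integrals converge, and do not enter the constants. Both lemmas are proved in Section \ref{sec-aux}.

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

We begin with the linear estimates, then derive bounds and decay for smooth solutions, and construct the solution at the end.

\subsection{Energy and decay estimates for the linearized system}

Let $U$ and $\widetilde U$ be strong solutions satisfying (\ref{H}) on a time interval. Objects built from $\widetilde U$ carry a tilde. Consider
\begin{equation}\label{lin}
\begin{split}
\alpha_t+X\beta+\{\widetilde b,\alpha\}-\mu_1\Delta\alpha&=F,\\
\beta_t-X\Delta\alpha-\{\Delta\widetilde a,\alpha\}-\mu_2\Delta\beta&=G
\end{split}
\end{equation}
in one of two situations:
\begin{itemize}
\item[(A)] $V=U-\widetilde U$, which solves (\ref{lin}) with $F=G=0$;
\item[(B)] $\widetilde U=U$, and $U,V,F,G$ are smooth.
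\end{itemize}
In both cases $V\in H^1$ and $\nabla\alpha\in L^\infty$, so that $D(V)$ and $\widetilde D(V)$ are finite. Let $\sigma=1$ if $\mu_2\geq\mu_1$ and $\sigma=-1$ otherwise, and define
\[
E(V)=\frac12\|V\|^2+\sigma\delta\int\beta X\alpha .
\]

\begin{Lemma}\label{le-lin}
There is $\delta=\delta(\Lambda)\in(0,1)$ such that $\frac14\|V\|^2\leq E(V)\leq\|V\|^2$ and, for almost every $t$,
\begin{equation}\label{main}
\frac d{dt}E(V)+cD(V)\leq C(\kappa+\widetilde\kappa)^2\|V\|^2+\mathcal S,
\end{equation}
where
\[
\mathcal S=-\int F(\Delta\alpha+\sigma\delta X\beta)+\int G(\beta+\sigma\delta X\alpha).
\]
\end{Lemma}

\begin{proof}
The first claim follows from $|X\alpha|\leq\Lambda|\nabla\alpha|$. By (\ref{ab}),
\[
\partial_ja_t=-X\partial_jb-\{b,\partial_ja\}+\mu_1\Delta\partial_ja,\qquad b_t=X\Delta a+\mu_2\Delta b .
\]
Since $\|\{b,\partial_ja\}\|\lesssim w(\nabla U)^2$ by (\ref{bil}), we obtain
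\begin{equation}\label{Ut}
\|U_t\|\lesssim\kappa .
\end{equation}
The same holds for $\widetilde U$. Hence $V$ and $X\alpha$ are $H^1$ in time with values in $L^2$, and $E(V)$ is absolutely continuous.

Put $\kappa_*=\kappa+\widetilde\kappa$ and $d_*=D(V)^{1/2}+\kappa_*\|V\|$. We claim that
\begin{equation}\label{compare}
d(V)+\widetilde d(V)\lesssim d_* .
\end{equation}
Only $\widetilde d(V)$ in case (A) needs an argument. There $Xf-\widetilde Xf=\{f,\alpha\}$, so
\[
\widetilde X\alpha=X\alpha,\qquad \widetilde X\partial_j\alpha=\partial_jX\alpha-\{\alpha,\partial_j\widetilde a\},\qquad
\widetilde X\beta=X\beta-\{b,\alpha\}+\{\widetilde b,\alpha\}.
\]
We apply (\ref{bil}), relative to $U$ for the bracket containing $b$ and relative to $\widetilde U$ for the other two. With (\ref{triv}) this gives $\widetilde d(V)\lesssim d_*+(\widetilde\kappa\|V\|\widetilde d(V))^{1/2}$, and (\ref{compare}) follows by Young's inequality.

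We now compute the derivative of $E$. The first equation of (\ref{lin}) holds in $L^2$. The second one says that, for $g\in H^1$,
\[
\int\beta_tg=-\int\Delta\alpha\,Xg-\T(\Delta\widetilde a,g,\alpha)-\mu_2\int\nabla\beta\cdot\nabla g+\int Gg .
\]
For $g\in H^1$ we also have
\begin{align*}
-\int\Delta\alpha\,Xg&=-\int X\nabla\alpha\cdot\nabla g+\T(\partial_i\alpha,g,\partial_ia),\\
\int\Delta\alpha\,\{g,\alpha\}&=\T(\partial_ig,\partial_i\alpha,\alpha).
\end{align*}
Indeed, for $g\in C_c^\infty$ these follow by integration by parts, using $\int\{g,|\nabla\alpha|^2\}=0$ in the second line, and every term is continuous in $g\in H^1$.

In $\frac12\frac d{dt}\|V\|^2=-\int\Delta\alpha\,\alpha_t+\int\beta\beta_t$ the two terms $\int\Delta\alpha\,X\beta$ cancel. We are left with
\begin{equation}\label{id1}
\frac12\frac d{dt}\|V\|^2+P(V)=I_1+I_2-\int F\Delta\alpha+\int G\beta .
\end{equation}
Next, $\frac d{dt}\int\beta X\alpha=\int\beta_tX\alpha-\int\alpha_tX\beta+\int\beta\{\alpha,a_t\}$, and therefore
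\begin{equation}\label{id2}
\begin{split}
\frac d{dt}\int\beta X\alpha={}&\|X\beta\|^2-\int(X\nabla\alpha+\mu_2\nabla\beta)\cdot\nabla X\alpha-\mu_1\int\Delta\alpha\,X\beta\\
&+I_3+I_4+I_5+I_6-\int FX\beta+\int GX\alpha .
\end{split}
\end{equation}
The six error terms are
\begin{align*}
I_1&=-\T(\partial_i\alpha,\partial_i\widetilde b,\alpha),& I_2&=-\T(\Delta\widetilde a,\beta,\alpha),& I_3&=\T(\partial_i\alpha,X\alpha,\partial_ia),\\
I_4&=-\T(\Delta\widetilde a,X\alpha,\alpha),& I_5&=\int X\beta\,\{\widetilde b,\alpha\},& I_6&=\int\beta\{\alpha,a_t\}.
\end{align*}
Use (\ref{tril}) relative to $\widetilde U$, with the triple $(V,\partial_i\widetilde U,V)$ for $I_1$ and $(\partial_i\widetilde U,V,V)$ for $I_2$ and $I_4$. For $I_3$ use it relative to $U$ with $(V,V,\partial_iU)$. By (\ref{bil}) and (\ref{Ut}),
\[
|I_5|\lesssim d(V)\,\widetilde\kappa^{\frac12}\,\widetilde w(V),\qquad |I_6|\lesssim\kappa\,w(V)^2 .
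\]
In view of (\ref{triv}), (\ref{compare}) and $\kappa_*\|V\|\leq d_*$, all of this gives
\[
|I_1|+\dots+|I_6|\lesssim R:=(\kappa_*\|V\|)^{\frac12}d_*^{\frac32}.
\]

By (\ref{bil}) we have $\|\nabla X\alpha-X\nabla\alpha\|=\|\{\alpha,\nabla a\}\|\lesssim\kappa^{1/2}w(V)$. We may thus replace $\nabla X\alpha$ by $X\nabla\alpha$ in (\ref{id2}) and in $D(V)$, at the cost of $O(R)$. Adding $\sigma\delta$ times (\ref{id2}) to (\ref{id1}) yields
\[
\frac d{dt}E+P+\delta\Big(\sigma\big(\|X\nabla\alpha\|^2-\|X\beta\|^2\big)-CP^{\frac12}\|XV\|\Big)\leq CR+\mathcal S .
\]
If $\sigma=1$, then $\mu_2\geq(2\Lambda)^{-1}$ and $\|X\beta\|^2\lesssim P$. If $\sigma=-1$, then $\|X\nabla\alpha\|^2\lesssim P$ for the same reason. In both cases the factor of $\delta$ is at least $\frac12\|XV\|^2-CP$. Fixing $\delta$ small, we get $\frac d{dt}E+cD(V)\leq CR+\mathcal S$. Finally $R\leq\theta D(V)+C_\theta\kappa_*^2\|V\|^2$ for every $\theta>0$, which proves (\ref{main}).
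\end{proof}

\begin{Lemma}\label{le-semi}
Let $V(t)=e^{tL}V_0$ or $V(t)=e^{tL^*}V_0$, with $V_0\in L^2$. Then $\|V(t)\|$ decreases to zero, and
\[
\int_0^\infty d^\flat(V(t))^2\,dt+\sup_{t>0}\,t\,d^\flat(V(t))^2\lesssim\|V_0\|^2 .
\]
Moreover $\|V(t)\|\lesssim[V_0]_s\,t^{-s/2}$ for $0<s\leq\frac12$.
\end{Lemma}

\begin{proof}
The change $\beta\mapsto-\beta$ turns $L$ into $L^*$, so we consider only $L$. Lemma \ref{le-lin} with $U=\widetilde U=0$ gives the integral bound for smooth $V_0$, and by density for all $V_0$. Let $v=(|\xi|\widehat\alpha,\widehat\beta)$. By (\ref{symbol}), $|v|$ is nonincreasing and
\[
|v(t)|\leq e^{-\min(\mu_1,\mu_2)|\xi|^2t}|v(0)| .
\]
This bounds the part of $P(V(t))$ with the smaller coefficient by $Ct^{-1}\|V_0\|^2$. Since $\|V_x\|$ is nonincreasing, the integral bound gives $t\|V_x(t)\|^2\lesssim\|V_0\|^2$. The norm of a multiplier on $L^2$ is the supremum of its symbol, so
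\begin{equation}\label{pointw}
|v(t)|\lesssim\min\big(1,|\xi_1|^{-1}t^{-\frac12}\big)|v(0)| .
\end{equation}
Let $\mu_j$ be the larger coefficient. Duhamel's formula for $v_j$ on $[t/2,t]$ gives
\[
|\xi||v_j(t)|\leq|\xi|e^{-\mu_j|\xi|^2t/2}|v(0)|+\mu_j^{-1}|\xi_1||v(t/2)|\lesssim t^{-\frac12}|v(0)|,
\]
which bounds the other part of $P$. By (\ref{pointw}) and dominated convergence, $\|V(t)\|\to0$. Also by (\ref{pointw}),
\[
\|V(t)\|\lesssim\sum_{l\geq0}2^{-l}\|\mathbf 1_{|\xi_1|\leq2^lt^{-1/2}}\widehat V_0\|\lesssim[V_0]_s\,t^{-\frac s2}.\qedhere
\]
\end{proof}

\subsection{Critical estimates for the nonlinear system}

\begin{Lemma}\label{le-crit}
There is $\varepsilon_1=\varepsilon_1(\Lambda)\in(0,1)$ with the following property. If $U$ is a smooth solution on $[0,T)$, $T\leq\infty$, which satisfies (\ref{H}) and $\|\nabla U(t)\|\leq\varepsilon_1$ there, then
\begin{equation}\label{crit}
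\|\nabla U(t)\|^2+t\|U_t(t)\|^2+\int_0^t\kappa^2\,d\tau\lesssim\|\nabla U_0\|^2,\qquad 0\leq t<T .
\end{equation}
\end{Lemma}

\begin{proof}
Each of $\partial_1U$, $\partial_2U$ and $U_t$ solves (\ref{lin}) with $\widetilde U=U$ and $F=G=0$. Adding (\ref{main}) for the first two gives
\[
\frac d{dt}\big(E(\partial_1U)+E(\partial_2U)\big)+c\kappa^2\leq C\varepsilon_1^2\kappa^2 .
\]
For small $\varepsilon_1$ this bounds the first and third terms of (\ref{crit}). For $U_t$, estimate (\ref{main}) and Gr\"onwall's inequality now give $\|U_t(t)\|\lesssim\|U_t(\tau)\|$ whenever $\tau\leq t$. Square this, integrate over $\tau\in(0,t)$ and use (\ref{Ut}).
\end{proof}

The next lemma takes the place of the missing embedding of $H^1$ in $L^\infty$.

\begin{Lemma}\label{le-null}
Under the assumptions of Lemma \ref{le-crit},
\[
\big\||\nabla a(t)|-\M_{\sqrt t}|\nabla a_0|\big\|_{L^\infty}\lesssim\|\nabla U_0\|,\qquad 0<t<T .
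\]
\end{Lemma}

\begin{proof}
Write $h=\nabla a$ and $\epsilon=\|\nabla U_0\|$. By (\ref{crit}),
\begin{equation}\label{time}
\|h(t)-h(\tau)\|\lesssim\epsilon(\sqrt t-\sqrt\tau)\leq\epsilon(t-\tau)t^{-\frac12},\qquad 0\leq\tau\leq t .
\end{equation}
Taking $\tau=0$ and using (\ref{mean}), we find $\|\M_{\sqrt t}(h(t)-h(0))\|_{L^\infty}\lesssim\epsilon$. By (\ref{mean2}) it is then enough to prove
\begin{equation}\label{osc}
\|h(t)-\M_{\sqrt t}h(t)\|_{L^\infty}\lesssim\epsilon .
\end{equation}

Let $Q_r=\M_{r/2}-\M_r$. Given $z$, choose a cutoff $g$ equal to $1$ on $B_r(z)$, with $\|g\|\lesssim r$ and $\|\nabla g\|\lesssim1$. By (\ref{mean}) and Lemma \ref{le-lady}, at any time $\tau$,
\[
|Q_rh(z)|\lesssim\|g\nabla h\|\lesssim\big(r\|\nabla h\|\|X\nabla h\|\big)^{\frac12}\lesssim(r\epsilon\kappa(\tau))^{\frac12}.
\]
Now let $r=\theta\sqrt t$ with $0<\theta\leq1$. Since $\int\kappa^2\,d\tau\lesssim\epsilon^2$, there is $\tau\in[t-\theta^{6/5}t,t]$ with $\kappa(\tau)\lesssim\epsilon\theta^{-3/5}t^{-1/2}$. For this $\tau$, (\ref{mean}) and (\ref{time}) give
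\[
\|Q_rh(t)\|_{L^\infty}\lesssim\|Q_rh(\tau)\|_{L^\infty}+r^{-1}\|h(t)-h(\tau)\|\lesssim\epsilon\theta^{\frac15}.
\]
Summing over $\theta=2^{-j}$, $j\geq0$, we obtain (\ref{osc}).
\end{proof}

\subsection{Higher order energy estimates}

For a multi-index $\gamma$ put
\[
A_\gamma(t)=\sup_{t\leq\tau<T}\|\partial^\gamma U(\tau)\|+\|d(\partial^\gamma U)\|_{L^2(t,T)} .
\]
This is nonincreasing in $t$, and $\|w(\partial^\gamma U)\|_{L^4(t,T)}\leq A_\gamma(t)$. Let $e_1,e_2$ be the unit multi-indices. By $\sum'$ we mean the sum over $i=1,2$ and over all splittings $\gamma=\gamma'+\gamma''$ with $\gamma',\gamma''\neq0$. It is empty if $|\gamma|\leq1$.

\begin{Lemma}\label{le-high}
Under the assumptions of Lemma \ref{le-crit}, for every $\gamma$ and $0\leq t<T$,
\begin{align}
A_\gamma(t)&\lesssim\|\partial^\gamma U(t)\|+{\sum}'A_{\gamma'+e_i}(t)A_{\gamma''}(t),\label{rec}\\
A_\gamma(t)&\lesssim\|\nabla^{|\gamma|}U(t)\| .\label{tame}
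\end{align}
\end{Lemma}

\begin{proof}
We may work on a compact subinterval, so that all quantities are finite. Recall that $\int\kappa^2\,d\tau\lesssim1$. For $|\gamma|\leq1$ both claims follow from (\ref{main}) and Gr\"onwall's inequality; for $\gamma=0$ we use case (A) with $\widetilde U=0$.

Let $|\gamma|=n\geq2$. Then $V=\partial^\gamma U$ solves (\ref{lin}) with $\widetilde U=U$. Writing $f'=\partial^{\gamma'}f$ and $f''=\partial^{\gamma''}f$, the force $F$ is a linear combination of the brackets $\{b',\psi''\}$, and $G$ of the brackets $\{\Delta\psi',\psi''\}$, with $\gamma',\gamma''\neq0$. The integrals in $\mathcal S$ are
\begin{align*}
\int\Delta\alpha\,\{b',\psi''\}&=-\T(\partial_i\alpha,\partial_ib',\psi'')-\T(\partial_i\alpha,b',\partial_i\psi''),\\
\int g\,\{\Delta\psi',\psi''\}&=-\T(\partial_i\partial_i\psi',g,\psi''),\qquad g=\beta\ \text{ or }\ g=X\alpha,
\end{align*}
and $\int X\beta\,\{b',\psi''\}$. We apply (\ref{tril}) to the displayed terms and (\ref{bil}) to the last one. As $\Pi$ is symmetric,
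\begin{equation}\label{high}
\frac d{dt}E(V)+c\,d(V)^2\leq C\kappa^2\|V\|^2+C{\sum}'\Pi(V,\partial^{\gamma'+e_i}U,\partial^{\gamma''}U).
\end{equation}
By H\"older's inequality, each $\Pi$ has time integral at most $3A_\gamma A_{\gamma'+e_i}A_{\gamma''}$. Gr\"onwall's and Young's inequalities then give (\ref{rec}).

For (\ref{tame}) we add (\ref{high}) over $|\gamma|=n$. Let $\mathcal A_n$ and $\mathcal D_n$ be the sums of $A_\gamma$ and of $d(\partial^\gamma U)$ over these $\gamma$. By (\ref{triv}), the terms with $|\gamma''|=1$ are at most
\[
C\big(\kappa\|\nabla^nU\|\big)^{\frac12}\mathcal D_n^{\frac32}\leq\theta\mathcal D_n^2+C_\theta\kappa^2\|\nabla^nU\|^2 .
\]
We choose $\theta$ small and apply Gr\"onwall's inequality, so no smallness of the solution depending on $n$ is used. The result is
\[
\mathcal A_n(t)\lesssim\|\nabla^nU(t)\|+\sum_{q=2}^{n-1}\mathcal A_{n+1-q}(t)\mathcal A_q(t).
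\]
Since $\|\nabla^{n+1-q}U\|\|\nabla^qU\|\lesssim\|\nabla U\|\|\nabla^nU\|$ by interpolation, (\ref{tame}) follows by induction on $n$.
\end{proof}

\subsection{Decay estimates for the nonlinear system}

In this subsection $U$ is a smooth solution as in Lemma \ref{le-crit} with $T=\infty$. To pass from $X$ to $\partial_x$, let $\nu=\nabla a/|\nabla a|^2$ and $N=\nu\cdot\nabla$. Expanding the gradients in the orthogonal frame $(a_y,-a_x)$, $\nabla a$ gives
\begin{equation}\label{frame}
\{f,g\}=Xf\,Ng-Nf\,Xg .
\end{equation}
Take $g=y$ and note that $Xy=-X\psi$. Then $|f_x|\lesssim|Xf|+|X\psi||\nabla f|$, and (\ref{bil}) implies, for smooth $V$,
\begin{equation}\label{flat}
\|V_x\|\leq d^\flat(V)\lesssim d(V)+w(U)w(\nabla V).
\end{equation}

The proof of the next lemma compares $U$ with the linear solution, in the spirit of Wiegner's theorem \cite{W} for the Navier--Stokes equations.

\begin{Lemma}\label{le-L2}
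We have $\|U(t)\|\to0$ as $t\to\infty$. If $\|U_0\|_{H^2}+[U_0]_s\leq K$ with $0<s\leq\frac12$, then (\ref{error}) holds, and so does (\ref{decay}) for $k=0$.
\end{Lemma}

\begin{proof}
At first we assume only $\|U_0\|_{H^2}\leq K$. Let $t_j=2^j-1$, $J_j=[t_j,t_{j+1}]$, and
\[
u_j=\|U(t_j)\|,\qquad \ell_j=\|e^{t_jL}U_0\|,\qquad
\eta_j=\|d^\flat(\nabla U)\|_{L^2(J_j)}+\|w^\flat(\nabla U)\|_{L^4(J_j)} .
\]
Case (A) of Lemma \ref{le-lin} for the pair $(0,U)$, in this order, gives
\begin{equation}\label{flat0}
\|d^\flat(U)\|_{L^2(J_j)}+\|w^\flat(U)\|_{L^4(J_j)}\lesssim u_j .
\end{equation}
By (\ref{flat}), (\ref{tame}) and interpolation,
\begin{align*}
\|d^\flat(\nabla U)\|_{L^2(t,\infty)}+\|w^\flat(\nabla U)\|_{L^4(t,\infty)}
&\lesssim\|\nabla U(t)\|+\|U(t)\|\|\nabla^2U(t)\|\\
&\leq C_K(K\|U(t)\|)^{\frac12}.
\end{align*}
Consequently
\begin{equation}\label{eta}
\sum_j\eta_j^4\leq C_K,\qquad \eta_j\leq C_K(Ku_j)^{\frac12}.
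\end{equation}

Fix $t\in(t_{n-1},t_n]$. Let $\Phi(\tau)=e^{(t-\tau)L^*}\Phi_0=(\nabla\alpha,\beta)$, where $\Phi_0$ is smooth and $\|\Phi_0\|=1$. By Duhamel's formula, $\int(U(t)-e^{tL}U_0)\cdot\Phi_0$ equals
\[
-\int_0^t\Big(\T(\partial_i\alpha,\partial_ib,\psi)+\T(\partial_i\alpha,b,\partial_i\psi)+\T(\Delta\psi,\beta,\psi)\Big)\,d\tau .
\]
Lemma \ref{le-prod}, relative to the trivial solution, bounds the integrand by $C\sum_i\Pi^\flat(\Phi,U,\partial_iU)$. For $j<n$, Lemma \ref{le-semi} gives
\[
\|d^\flat(\Phi)\|_{L^2(J_j\cap[0,t])}\lesssim2^{\frac{j-n}2},\qquad
\|w^\flat(\Phi)\|_{L^4(J_j\cap[0,t])}\lesssim2^{\frac{j-n}4}.
\]
Here we use the pointwise bound when $j\leq n-3$, since then $t-\tau\geq2^{n-2}$, and the integral bound otherwise. Together with (\ref{flat0}) and H\"older's inequality, this proves
\begin{equation}\label{duh}
\|U(t)-e^{tL}U_0\|\leq C\sum_{j<n}2^{\frac{j-n}4}\eta_ju_j,\qquad t_{n-1}<t\leq t_n .
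\end{equation}

We use the discrete Gr\"onwall lemma: for nonnegative sequences, $y_n\leq f_n+\sum_{j<n}g_jy_j$ implies
\[
y_n\leq f_n+\sum_{j<n}f_jg_j\exp\Big(\sum_{j<l<n}g_l\Big).
\]
Take $y_n=2^{n/4}u_n$, $f_n=2^{n/4}\ell_n$ and $g_j=C\eta_j$. By (\ref{eta}), $\sum_{j<l<n}g_l\leq C_K(n-j)^{3/4}$, so the exponential is at most $C_K2^{(n-j)/8}$. Hence
\begin{equation}\label{conv}
u_n\leq C_K\sum_{j\leq n}2^{\frac{j-n}8}\ell_j .
\end{equation}
Since $\ell_j\to0$, we get $u_n\to0$. By (\ref{tame}) with $\gamma=0$ it follows that $\|U(t)\|\to0$.

Suppose now that also $[U_0]_s\leq K$. Then $\ell_j\lesssim K2^{-js/2}$, and (\ref{conv}) gives the preliminary rate $u_n\leq C_KK2^{-ns/8}$. By (\ref{eta}) this is enough for $\sum_j\eta_j\leq C_KK$. As $\frac s2\leq\frac14$, inequality (\ref{duh}) shows that $z_n=2^{ns/2}u_n$ satisfies
\[
z_n\leq CK+C\sum_{j<n}\eta_jz_j .
\]
Thus $z_n\leq C_KK$. The right side of (\ref{duh}) is then at most $C_KK^22^{-ns/2}$, which is (\ref{error}). With Lemma \ref{le-semi} we obtain (\ref{decay}) for $k=0$.
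\end{proof}

\begin{Lemma}\label{le-dx}
If $\|U_0\|_{H^m}+[U_0]_s\leq K$ with $m\geq2$ and $0<s\leq\frac12$, then (\ref{decay}) holds for all $k\leq m$.
\end{Lemma}

\begin{proof}
For $0\leq k\leq n\leq m$ let $\Gamma_{k,n}=\{\gamma:|\gamma|=n,\ \gamma_1\geq k\}$ and $A_{k,n}=\sum_{\gamma\in\Gamma_{k,n}}A_\gamma$. By (\ref{tame}), Lemma \ref{le-L2} and interpolation,
\begin{equation}\label{start}
A_{k,n}\lesssim K,\qquad A_{0,0}(t)\leq C_KK(1+t)^{-\frac s2},\qquad A_{0,1}(t)\leq C_K(1+t)^{-\frac s4}.
\end{equation}
Because of the first bound, we need only consider $t\geq T_K$, where $T_K\geq2$ is large and depends on the same quantities as $C_K$.

Let $k\geq1$. Apply (\ref{flat}) to $V=\partial^{\gamma-e_1}U$ for $\gamma\in\Gamma_{k,n}$, and take the norm in $L^2(t/2,t)$. We find $\tau\in[t/2,t]$ such that
\begin{equation}\label{good}
\sum_{\gamma\in\Gamma_{k,n}}\|\partial^\gamma U(\tau)\|\lesssim t^{-\frac12}\big(A_{k-1,n-1}+A_{0,0}A_{k-1,n}\big)(t/2).
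\end{equation}

We first show that
\begin{equation}\label{mixed}
A_{k,n}(t)\leq C_K(1+t)^{-\frac k2},
\end{equation}
by induction on $n$ and, for fixed $n$, on $k$. The case $k=0$ is in (\ref{start}). For $k\geq1$, the induction hypothesis bounds (\ref{good}) by $C_Kt^{-k/2}$. Add (\ref{rec}) at time $\tau$ over $\gamma\in\Gamma_{k,n}$. Products occur only if $n\geq2$, and they are of three kinds.
\begin{itemize}
\item If $|\gamma''|\geq2$, both factors have order less than $n$. Their product is at most $C_Kt^{-(\gamma_1'+\gamma_1'')/2}\leq C_Kt^{-k/2}$.
\item If $\gamma''=e_1$, the product is at most $A_{k-1,n}(\tau)A_{1,1}(\tau)\leq C_Kt^{-k/2}$.
\item If $\gamma''=e_2$, it is at most $A_{k,n}(\tau)A_{0,1}(\tau)$. By (\ref{start}) it is absorbed in the left side when $T_K$ is large.
\end{itemize}
Since $A_{k,n}(t)\leq A_{k,n}(\tau)$, this proves (\ref{mixed}).

For $k=n\geq1$, estimates (\ref{rec}) and (\ref{good}) give
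\[
A_{n,n}(t)\lesssim t^{-\frac12}\big(A_{n-1,n-1}+A_{0,0}A_{n-1,n}\big)(t/2)+\sum_{q=1}^{n-1}\big(A_{n-q,n-q+1}A_{q,q}\big)(t/2).
\]
Using (\ref{start}), (\ref{mixed}) and induction on $n$, we conclude that $A_{n,n}(t)\leq C_KK(1+t)^{-(s+n)/2}$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm}}

Fix $\Lambda=4M$.

\emph{Smooth data.} Let $U_0$ belong to every $H^m$, with
\begin{equation}\label{data2}
(2M)^{-1}\leq|\nabla a_0|\leq2M,\qquad \|\nabla U_0\|\leq\varepsilon .
\end{equation}
Suppose first that $\mu_1,\mu_2>0$ and $M^{-1}\leq\mu_1+\mu_2\leq2M$. Lemma \ref{le-local} provides a smooth solution, which continues as long as its $H^3$ norm is bounded. Consider an interval $[0,T)$ on which (\ref{H}) and $\|\nabla U\|\leq\varepsilon_1$ hold. If $\varepsilon=\varepsilon(M)$ is small, Lemmas \ref{le-crit} and \ref{le-null} improve these bounds to
\[
\|\nabla U\|\leq\tfrac12\varepsilon_1,\qquad (3M)^{-1}\leq|\nabla a|\leq3M .
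\]
By continuity they hold on the whole interval of existence. Then (\ref{tame}) bounds every Sobolev norm, and the solution is global.

If $\mu_1\mu_2=0$, we solve with the resistivities $\mu_1+\frac1n$ and $\mu_2+\frac1n$, $n\geq2$. The solutions and their time derivatives are bounded in every $H^m$, uniformly in $n$ and $t$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly, with all derivatives, to a global smooth solution with the same bounds. In all cases we have a solution to which Lemmas \ref{le-crit}--\ref{le-dx} apply. Any two such solutions satisfy (\ref{lip}), by (\ref{main}) and (\ref{crit}).

\emph{General data.} We use the method of Bona and Smith \cite{BS}, in the frequency envelope form explained in \cite{IT}. Let $U_0\in H^m$, $m\geq1$, satisfy (\ref{data}). By (\ref{mean2}), the data $S_nU_0$ satisfy (\ref{data2}) if $\varepsilon$ is small. Let $U^n$ be the corresponding smooth solutions. By (\ref{lip}) they converge in $C_b([0,\infty);L^2)$ to some $U$. For $j\geq0$ put
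\[
c_j=2^{jm}\|(1-S_j)U_0\|+2^{-j}\|\nabla^{m+1}S_jU_0\| .
\]
Plancherel's theorem gives $\sum_jc_j^2\lesssim\|\nabla^mU_0\|^2$. With $l=\min(j,n)$, estimates (\ref{lip}) and (\ref{tame}) yield
\begin{equation}\label{env}
2^{jm}\|(S_{j+1}-S_j)U^n(t)\|\lesssim2^{jm}\|U^n(t)-U^l(t)\|+2^{-j}\|\nabla^{m+1}U^l(t)\|\lesssim c_j .
\end{equation}
So the high frequency tails are small in $H^m$, uniformly in $n$ and $t$. It follows that $U^n\to U$ in $C_b([0,\infty);H^m)$.

Convergence in $H^1$ suffices to pass to the limit in the equations, with the brackets in divergence form, and in the distributions $X\nabla U$ and $\nabla X\nabla a$. The pointwise bounds on $|\nabla a|$ persist, and so does the bound on $\int\kappa^2\,dt$, by weak lower semicontinuity. Hence $U$ is a strong solution. Since $S_n$ does not increase $K$, all inequalities in (i)--(iii) pass to the limit.

By Lemma \ref{le-L2}, (\ref{tame}) and interpolation, each $U^n(t)$ tends to zero in $H^1$ as $t\to\infty$. The convergence being uniform in time, so does $U(t)$. The map $U_0\mapsto(c_j)$ is Lipschitz from $H^m$ to $\ell^2$. Along a convergent sequence of data, (\ref{env}) therefore makes the tails of the solutions uniformly small. Together with (\ref{lip}), this gives the continuity of the solution map.

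\emph{Uniqueness.} Two strong solutions on $[0,T]$ satisfy (\ref{H}) for some $\Lambda$, and $\kappa+\widetilde\kappa\in L^2(0,T)$. Lemma \ref{le-lin} requires no smallness. If the data agree, (\ref{main}) and Gr\"onwall's inequality show that the solutions agree. \qed

\section{Auxiliary estimates to obtain Lemmas \ref{le-lady} and \ref{le-prod}}\label{sec-aux}

Let $\mathcal W=\{f\in L^2:Xf\in L^2\}$, with the norm $\|f\|+\|Xf\|$. As the coefficients of $X$ are rough, we start with an approximation result.

\begin{Lemma}\label{le-dense}
The space $C_c^\infty$ is dense in $\mathcal W$. If $f\in\mathcal W\cap L^\infty$, the approximating sequence can be chosen uniformly bounded and convergent almost everywhere.
\end{Lemma}

\begin{proof}
The coefficients of $X$ are bounded, so after a cutoff we may assume that $f$ has compact support. Let $\rho_r$ be a standard mollifier supported in $B_r(0)$. The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} says that, for a vector field $X$ with coefficients in $H^1_{loc}$,
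\[
X(\rho_r*f)-\rho_r*Xf\to0\qquad\text{as }r\to0,
\]
in $L^1_{loc}$ if $f\in L^2_{loc}$, and in $L^2_{loc}$ if $f\in L^\infty_{loc}$. The second statement settles the case of bounded $f$. The first one justifies the chain rule $X\chi_n(f)=\chi_n'(f)Xf$ for $\chi_n(v)=n\tanh(v/n)$. By dominated convergence, the bounded functions $\chi_n(f)$ tend to $f$ in $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le-lady}]
By Lemma \ref{le-dense} and Fatou's lemma we may take $f,g\in C_c^\infty$. We may also take $a$ smooth, after doubling $\Lambda$. Indeed, by (\ref{mean}),
\[
\Lambda\geq|\nabla(\rho_r*a)(z)|\geq\Lambda^{-1}-C\|\nabla^2a\|_{L^2(B_r(z))}\geq(2\Lambda)^{-1}
\]
for all $z$ when $r$ is small, and $\{f,\rho_r*a\}\to Xf$ in $L^2$.

Each level set $\Sigma_\lambda=\{a=\lambda\}$ is now a smooth one dimensional submanifold, closed in $\R^2$. None of its components is compact, because a closed level curve would enclose a critical point of $a$. So every component leaves the support of $f$. With $\ell$ the arclength, $|\partial_\ell f|=|Xf|/|\nabla a|$, and hence
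\[
\sup_{\Sigma_\lambda}f^2\leq\omega(\lambda):=2\int_{\Sigma_\lambda}|f||Xf|\frac{d\ell}{|\nabla a|}.
\]
By the coarea formula, $\int_\R\omega\,d\lambda\leq2\|f\|\|Xf\|$. The divergence theorem and Ladyzhenskaya's inequality give, for every $\lambda$,
\begin{align*}
\int_{\Sigma_\lambda}g^2|\nabla a|\,d\ell=\int_{\{a<\lambda\}}\nabla\cdot(g^2\nabla a)
&\leq2\|\nabla a\|_{L^\infty}\|g\|\|\nabla g\|+\|\Delta a\|\|g\|_{L^4}^2\\
&\lesssim\|g\|\|\nabla g\| .
\end{align*}
A second use of the coarea formula yields
\[
\int f^2g^2|\nabla a|^2=\int_\R\int_{\Sigma_\lambda}f^2g^2|\nabla a|\,d\ell\,d\lambda\lesssim\|f\|\|Xf\|\|g\|\|\nabla g\| .
\]
The lower bound on $|\nabla a|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le-prod}]
Every component $f$ of $V_l$ satisfies $\|f\|\leq\|V_l\|$ and $\|Xf\|\leq d_l$. The stronger bounds
\begin{equation}\label{strong}
\|g\|\lesssim\|V_l\|,\qquad \|\nabla g\|\lesssim d_l
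\end{equation}
always hold for $g=X\alpha_l$. They also hold for $g=\beta_l$ if $\mu_2\geq\mu_1$, and for $g=\partial_j\alpha_l$ if $\mu_1>\mu_2$. Thus in each of the products $\beta_1\nabla\alpha_2$ and $(X\alpha_1)V_2$ one factor satisfies (\ref{strong}), and Lemma \ref{le-lady} bounds the product by $Cw_1w_2$. By (\ref{frame}),
\[
|\{\alpha_1,\alpha_2\}|\lesssim|X\alpha_1||\nabla\alpha_2|+|\nabla\alpha_1||X\alpha_2| ,
\]
so (\ref{bil}) is proved.

We turn to (\ref{tril}), and write $\phi=\alpha_3$. Let first $f,g\in C_c^\infty$. By (\ref{frame}),
\[
\T(f,g,\phi)=\int X(fg)\,\nu\cdot\nabla\phi-\int g\,Xf\,N\phi-\int f\,Ng\,X\phi .
\]
The vector $fg\nu$ is in $H^1$, so it is an admissible test function for $X\nabla\phi\in L^2$. Therefore
\[
\int X(fg)\,\nu\cdot\nabla\phi=-\int fg\,\big(\nu\cdot X\nabla\phi+X\nu\cdot\nabla\phi\big).
\]
We have $|X\nu|\lesssim|X\nabla\psi|$. Applying (\ref{bil}) to the pairs $(\partial_iU,V_3)$ and then (\ref{triv}), we get $\|X\nu\cdot\nabla\phi\|\lesssim\kappa^{1/2}w_3\leq d_3$. It follows that
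\[
|\T(f,g,\phi)|\lesssim\|fg\|\,d_3+\|Xf\|\|g\nabla\phi\|+\|\nabla g\|\|fX\phi\| .
\]
Put $p=(\|f\|\|Xf\|)^{1/2}$ and $q=(\|g\|\|\nabla g\|)^{1/2}$. Three applications of Lemma \ref{le-lady} give
\begin{equation}\label{T}
|\T(f,g,\phi)|\lesssim p\,q\,d_3+\|Xf\|\,q\,w_3+p\,\|\nabla g\|\,w_3 .
\end{equation}

By Lemma \ref{le-dense}, (\ref{T}) extends to $f\in\mathcal W$ and $g\in H^1$, provided that $\nabla\phi$ or $f$ is bounded. In the first case $\T$ is continuous on $L^2\times H^1$. In the second case we use bounded approximations of $f$ and the convergence of $\{g_n,\phi\}$ in $L^1$.

The choice $(f,g)=(\partial_j\alpha_1,X\alpha_2)$ bounds the second term of (\ref{tril}). For the first term take $(f,g)=(\partial_j\alpha_1,\beta_2)$ if $\mu_2\geq\mu_1$. If $\mu_1>\mu_2$, take $(f,g)=(\beta_2,\partial_j\alpha_1)$ and use the antisymmetry of $\T$. Each time $g$ satisfies (\ref{strong}), so the right side of (\ref{T}) is at most $C\Pi(V_1,V_2,V_3)$.
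\end{proof}

\section{Appendix: Local existence and sharpness of the rates}\label{sec-app}

The first lemma is obtained as in Chae, Degond and Liu \cite{CDL}. We include the argument because of the background field and the unequal resistivities.

\begin{Lemma}\label{le-local}
Let $\mu_1,\mu_2>0$ and let $U_0$ belong to every $H^m$. Then (\ref{pert}) has a smooth solution on an interval whose length depends only on $\mu_1,\mu_2$ and on an upper bound for $\|U_0\|_{H^3}$.
\end{Lemma}

\begin{proof}
For the divergence free field $Y=(\psi_y,-\psi_x,b)$ and $J=\nabla\times Y$, the system reads
\[
Y_t+\nabla\times\big(J\times(B^*+Y)\big)=\operatorname{diag}(\mu_1,\mu_1,\mu_2)\Delta Y .
\]
Apply $S_n$ to the second term and to the data. This gives an ordinary differential equation in $S_nL^2$ which preserves the divergence free condition. In the $H^m$ energy identity the top order term vanishes, since $\partial^\gamma J\cdot(\partial^\gamma J\times(B^*+Y))=0$. For $|\gamma|\leq m$, the Gagliardo--Nirenberg inequalities give
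\[
\|\partial^\gamma(J\times Y)-\partial^\gamma J\times Y\|\leq C_m\|\nabla Y\|_{L^\infty}\|Y\|_{H^m}.
\]
The remaining factor $\|\partial^\gamma J\|$ is absorbed by the dissipation, and we obtain
\[
\frac d{dt}\|Y\|_{H^m}^2\leq\frac{C_m}{\min(\mu_1,\mu_2)}\|Y\|_{H^3}^2\|Y\|_{H^m}^2,\qquad m\geq3 .
\]
The case $m=3$ provides a time interval independent of $n$. On it, all Sobolev norms of $Y$ and $Y_t$ are bounded uniformly in $n$. A subsequence converges locally, with all spatial derivatives, to a smooth solution.
\end{proof}

\begin{Lemma}
Let $\mu_1\mu_2=0<\mu_1+\mu_2$ and $0<s\leq\frac12$. There are data in every $H^m$, with $[U_0]_s<\infty$ and satisfying (\ref{data}) for some $M$, such that
\[
\|\partial_x^kU(t)\|\geq c_0\,t^{-\frac{s+k}2}
\]
for some $c_0>0$, all $k\geq0$ and all large $t$.
\end{Lemma}

\begin{proof}
Let $\bar\mu=\mu_1+\mu_2$ and $\Omega=\{|\xi_1|\leq\bar\mu/4,\ 1\leq|\xi_2|\leq2\}$. On $\Omega$ the matrix (\ref{symbol}) has the real eigenvalue
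\[
-\frac{2\xi_1^2}{\bar\mu+\sqrt{\bar\mu^2-4\xi_1^2/|\xi|^2}}\geq-\frac{2\xi_1^2}{\bar\mu}.
\]
Choose a corresponding measurable unit eigenvector $\zeta(\xi)$ with $\zeta(-\xi)=\overline{\zeta(\xi)}$, and define real data by
\[
(|\xi|\widehat\psi_0,\widehat b_0)=\theta\,|\xi_1|^{s-\frac12}\mathbf 1_\Omega\,\zeta .
\]
Then $K=\|U_0\|_{H^2}+[U_0]_s\leq C\theta$, where constants may now depend on $s$ and $\bar\mu$. For small $\theta$, condition (\ref{data}) holds with $M=\max(2,\bar\mu,\bar\mu^{-1})$. For large $t$, the part of $e^{tL}U_0$ with frequencies $t^{-1/2}\leq|\xi_1|\leq2t^{-1/2}$ has norm at least $c\theta t^{-s/2}$. By (\ref{error}),
\[
\|\partial_x^kU(t)\|\geq t^{-\frac k2}\big(c\theta-C\theta^2\big)t^{-\frac s2},
\]
and it remains to fix $\theta$ small.
\end{proof}

\end{document}
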